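\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The bosonic Boltzmann-Nordheim equation: a short proof]{On the local Cauchy theory of the homogeneous bosonic Boltzmann-Nordheim equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

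\begin{abstract}
The Boltzmann-Nordheim equation governs the velocity distribution of a dilute gas of bosons. For the spatially homogeneous equation in dimension $d\geq3$, Briant and Einav proved local existence, uniqueness, propagation of pointwise decay and creation of moments, for data in $L^\infty(1+|v|^s)$ with finite mass and energy. We give a short, self-contained proof of their theorems. It rests on one differential inequality for the energy carried by large velocities, and on one comparison with the equation restricted to a ball. The argument gives existence for every $s>d-1$ and propagates the weight $s$ without loss.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We study the velocity distribution $f(t,v)\geq0$, $v\in\R^d$, of a spatially homogeneous gas of bosons. According to Nordheim \cite{Nor} it evolves by
\begin{equation}\label{BN}
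\partial_tf=Q(f)=Q^+(f)-fQ^-(f),
\end{equation}
with the gain and loss operators
\begin{align*}
Q^+(f)&=\int_{\R^d\times\Sph^{d-1}}B\,f'f'_*(1+f+f_*)\,dv_*d\sigma,\\
Q^-(f)&=\int_{\R^d\times\Sph^{d-1}}B\,f_*(1+f'+f'_*)\,dv_*d\sigma.
\end{align*}
Here $f_*=f(v_*)$, $f'=f(v')$, $f'_*=f(v'_*)$ and
$$v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma,\qquad\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma.$$

\subsection{The problem and its setting}

Our assumptions are those of Briant and Einav \cite{BE}. The dimension is $d\geq3$ and the collision kernel is
$$B=C_\Phi|v-v_*|^\gamma b(\cos\theta),\qquad C_\Phi>0,\quad\gamma\in[0,1],$$
where $b$ is bounded, continuous and positive on $(-1,1)$. We put $l_b=\int_{\Sph^{d-1}}b(\cos\theta)\,d\sigma$. The problem is to solve \eqref{BN} among bounded functions, for data that need not be radial.

\subsection{Symmetries and \textit{a priori} expectations}

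The maps
\begin{equation}\label{sym}
(v,v_*,\sigma)\mapsto(v_*,v,-\sigma),\qquad(v,v_*,\sigma)\mapsto\Big(v',v'_*,\frac{v-v_*}{|v-v_*|}\Big)
\end{equation}
preserve $|v-v_*|$, $\theta$, $|v|^2+|v_*|^2$ and the measure $d\mu=dv\,dv_*d\sigma$. This gives the usual weak formulation
\begin{equation}\label{weak}
\int_{\R^d}Q(f)\Psi\,dv=\frac12\int q(f)\,\Delta\Psi\,d\mu,
\end{equation}
where
$$q(f)=Bff_*(1+f'+f'_*),\qquad\Delta\Psi=\Psi'+\Psi'_*-\Psi-\Psi_*.$$
Mass and energy are therefore formally conserved. The $L^\infty$ norm can blow up in finite time, because of Bose-Einstein condensation \cite{EV}. For general data a theory of bounded solutions can thus only be local in time.

\subsection{Previous studies}

For radial data, Lu developed a global theory \cite{Lu00,Lu04}, and Escobedo and Vel\'azquez constructed local bounded solutions and showed that some of them blow up \cite{EV}.

Radial symmetry was removed in \cite{BE}, by a proof in four parts. Weighted $L^\infty$ bounds come from the hyperplane method of Carleman \cite{Ca} and Arkeryd \cite{Ark}. Moments come from an extension of the Povzner inequalities of Mischler and Wennberg \cite{MW}, for three classes of test functions. Uniqueness comes from coupled inequalities for three norms, closed by an argument of Nagumo type. Existence comes from an Euler scheme for a truncated kernel and two successive limits.

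The closest later work that we know is that of Li and Lu \cite{LL}. They obtain global solutions for small data in $L^1_3\cap L^\infty_3$, for kernels of hard sphere type in dimension three. They use two approximate equations, $L^1$ compactness and iterates of the gain operator.

\subsection{Our goals and strategy}

We reprove the two main theorems of \cite{BE}, using nothing beyond integration theory, the Picard-Lindel\"of theorem and Gr\"onwall's lemma. Two observations shorten the proof.

The first is that the single bounded test function $\min(|v|^2,R^2)$ does the work of all the Povzner inequalities. It gives a differential inequality for the energy of large velocities (Lemma \ref{lem:tail}) which needs no moment beyond the second. The inequality keeps its dissipative term, with the same constants, if we discard all collisions that involve a velocity outside a large ball.

The second is that the equation restricted to a ball is an ordinary differential equation in $L^\infty$, whose solution can be compared directly with any other solution (Proposition \ref{prop:compare}). The comparison is one Gr\"onwall inequality, in $L^1$ with a weight $a(t)+|v|^2$. Applied to a solution of \eqref{BN} it gives uniqueness. Applied to the solution on a larger ball it gives existence.

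Several ingredients are borrowed, although we prove them all. The hyperplane estimates \eqref{P1} and \eqref{P3}, and the splitting of $f$ into slow and fast particles, come from \cite{Ca,Ark} and were adapted to \eqref{BN} in \cite{BE}. The symmetrisation behind \eqref{P2} is standard, see \cite{MV}. Truncations of the energy serve as test functions in \cite{MW,Lu99}, and our decomposition of $\Delta\Psi$ is used for power functions in \cite[Section 2]{LL}. The role of the bound $C/t$ on the moment of order $2+\gamma$ in uniqueness was found in \cite{MW}. From the stability theory of Lu \cite{Lu99} and of Lu and Mouhot \cite{LM} we take the idea of estimating only the positive part of a difference, so that higher moments are needed for only one of the two solutions. Restricting velocities to a bounded set is itself a familiar approximation.

\subsection{Organisation of the article}

The theorems are stated in Section \ref{sec:main}. Section \ref{sec:apriori} contains the two basic lemmas and the propagation of decay. Sections \ref{sec:moments}, \ref{sec:unique} and \ref{sec:exist} treat moments, uniqueness and existence, in this order.

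\section{Main results}\label{sec:main}

We first fix the notation. For $p\in\{1,\infty\}$ and $s,\alpha\geq0$ let
$$\norm{f}_{L^p_s}=\norm{(1+|v|^s)f}_{L^p(\R^d)},\qquad M_\alpha(t)=\int_{\R^d}|v|^\alpha f(t,v)\,dv.$$
Without an argument, $M_0$ and $M_2$ are the mass and energy of the datum $f_0$.

A \emph{solution} on $I=[0,T]$ or $I=[0,T_0)$ is a non-negative $f\in L^\infty_{\rm loc}(I,L^1_2\cap L^\infty)$, with constant mass and energy, such that
\begin{equation}\label{sol}
f(t)=f_0+\int_0^tQ(f(\tau))\,d\tau,\qquad t\in I.
\end{equation}
By \eqref{sym}, the $L^1$ norms of $Q^+(f)$ and $fQ^-(f)$ are at most $C(1+\norm{f}_{L^\infty})\norm{f}_{L^1_2}^2$. So \eqref{sol} makes sense in $L^1$ and is equivalent to the distributional form of the equation. Moreover $t\mapsto f(t,v)$ is absolutely continuous for almost every $v$, and \eqref{weak} holds for every bounded measurable $\Psi$.

\begin{theorem}\label{thm:unique}
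Let $d\geq3$, $s>d-1$ and $0\leq f_0\in L^1_2\cap L^\infty_s$. There is at most one solution on $[0,T_0)$ with datum $f_0$. Such a solution has the following properties.
\begin{itemize}
\item[(i)] It belongs to $L^\infty_{\rm loc}([0,T_0),L^1_2\cap L^\infty_s)$.
\item[(ii)] If $\gamma>0$, all its moments are locally bounded on $(0,T_0)$. More precisely, $t^{(\alpha-2)/\gamma}M_\alpha(t)$ is bounded on $(0,T]$ for all $\alpha>2$ and $T<T_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:exist}
Let $d\geq3$, $s>d-1$ and $0\leq f_0\in L^1_2\cap L^\infty_s$. There is a solution with datum $f_0$ on an interval $[0,T_0)$ with
$$T_0\geq c\big(1+\norm{f_0}_{L^1}+\norm{f_0}_{L^\infty_s}\big)^{-2},$$
where $c>0$ depends only on $d,s,\gamma,C_\Phi$ and $\norm{b}_{L^\infty}$. Moreover, either $T_0=\infty$ or $\norm{f}_{L^\infty([0,T]\times\R^d)}\to\infty$ as $T\uparrow T_0$.
\end{theorem}

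\begin{remark}
We comment on the scope of these statements.
\begin{enumerate}
\item They contain Theorems 2.1 and 2.2 of \cite{BE}. There, existence requires $s>d$ if $\gamma=0$ and $s>d+2+\gamma$ if $\gamma>0$, and (i) is obtained for the weights $s'<\bar s$, with an explicit $\bar s\leq s$.
\item Except in (i), the assumption $f_0\in L^\infty_s$ is used only to bound $f_0$ and its integrals over hyperplanes. Property (ii) needs only $f_0\in L^1_2\cap L^\infty$.
\item If $M_0=0$ the only solution is $f=0$. We assume $M_0>0$ from now on.
\end{enumerate}
\end{remark}

\section{A priori estimates: control of the decay by the $L^\infty$ norm}\label{sec:apriori}

The aim of this section is to show that a solution keeps its initial decay for as long as it is bounded.

\begin{theorem}\label{thm:decay}
Let $f$ be a solution on $[0,T]$ with $f_0\in L^\infty_s$, $s>d-1$. Then $\sup_{t\leq T}\norm{f(t)}_{L^\infty_s}<\infty$.
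\end{theorem}

The preparatory estimates will also be needed for the equation restricted to a ball. For $0<n\leq\infty$ put
$$B_n=B\,\one_{\{|v|,\,|v_*|,\,|v'|,\,|v'_*|\,\leq\,n\}},$$
and define $Q_n$, $Q_n^\pm$, $q_n$ with $B_n$ in place of $B$. This kernel is invariant under \eqref{sym}, so \eqref{weak} holds for $Q_n$ and $q_n$. An \emph{$n$-solution} is defined like a solution, with $Q_n$ and $f_0\one_{\{|v|\leq n\}}$ in place of $Q$ and $f_0$ in \eqref{sol}. It vanishes for $|v|>n$. Solutions of \eqref{BN} are the case $n=\infty$.

\subsection{Key properties of the gain operator}

We measure integrals over hyperplanes by the norm
$$\norm{f}_{\cH}=\esssup_{(\omega,p)\in\Sph^{d-1}\times\R}\ \int_{\omega^\perp}|f(p\omega+z)|\,dz.$$
Let $\chi_R=\one_{\{|v|>R\}}$. Since $|p\omega+z|\geq|z|$, we have for $s>d-1$ and $R\geq0$
\begin{equation}\label{embed}
\norm{\chi_Rf}_{\cH}\leq\int_{\R^{d-1}}\frac{\norm{f}_{L^\infty_s}\,dz}{1+\max(|z|,R)^s}\leq C_{d,s}(1+R)^{d-1-s}\norm{f}_{L^\infty_s}.
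\end{equation}
We also note that, for $f\geq0$ and $0\leq\beta<d$,
\begin{equation}\label{riesz}
\int_{\R^d}f(u)|v-u|^{-\beta}\,du\leq\norm{f}_{L^1}+C_{d,\beta}\esssup_{|u-v|\leq1}f(u).
\end{equation}

Define the bilinear operator
$$P(f,g)(v)=\int_{\R^d\times\Sph^{d-1}}|v-v_*|^\gamma f'g'_*\,dv_*d\sigma.$$
It is symmetric, because $\sigma\mapsto-\sigma$ exchanges $v'$ and $v'_*$. For $f\geq0$ and every $n$,
\begin{equation}\label{QP}
Q_n^+(f)\leq C_\Phi\norm{b}_{L^\infty}(1+2\norm{f}_{L^\infty})P(f,f).
\end{equation}

\begin{lemma}\label{lem:gain}
For $f,g\geq0$ and almost every $v$,
\begin{align}
P(f,g)(v)&\leq C_d\norm{g}_{\cH}\int_{\R^d}f(u)|v-u|^{\gamma+1-d}\,du,\label{P1}\\
P(f,f)(v)&\leq C_d\norm{f}_{L^\infty}\int_{\R^d}f(u)|v-u|^{\gamma}\,du.\label{P2}
\end{align}
Moreover,
\begin{equation}\label{P3}
\norm{P(f,g)}_{\cH}\leq C_d\int_{\R^d\times\R^d}fg_*|v-v_*|^{\gamma-1}\,dv\,dv_*.
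\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
We use Carleman's variables $v'=v+r\omega$ and $v'_*=v+z$, with $r>0$ and $\omega\in\Sph^{d-1}$. Then $z\perp\omega$ and $v_*=v+r\omega+z$. Fix $v_*$ and take spherical coordinates with pole in the direction of $v_*-v$. The polar angle of $\omega$ has cosine $r/|v-v_*|$, and $\sigma$ is obtained from $\omega$ by doubling this angle. Hence $d\sigma=2^{d-1}(r/|v-v_*|)^{d-2}d\omega$. For fixed $\omega$ we have $dv_*=dr\,dz$. As $|v-v_*|\geq r$ and $\gamma\leq d-2$,
$$|v-v_*|^\gamma\,dv_*d\sigma\leq2^{d-1}r^\gamma\,dz\,dr\,d\omega=2^{d-1}|v-v'|^{\gamma+1-d}\,dz\,dv'.$$
By Fubini's theorem $\int_{\omega^\perp}g(v+z)\,dz\leq\norm{g}_{\cH}$ for almost every $(v,\omega)$, which gives \eqref{P1}. By symmetry, $P(f,f)$ is twice the integral over $\{|z|\leq r\}$. There the integral in $z$ is at most $C_dr^{d-1}\norm{f}_{L^\infty}$, which gives \eqref{P2}.

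For \eqref{P3}, fix $\omega$ and $0\leq\varphi\in L^1(\R)$. The image of $d\sigma$ under $\sigma\mapsto x=\sigma\cdot\omega$ has density $|\Sph^{d-2}|(1-x^2)^{(d-3)/2}\leq|\Sph^{d-2}|$. Therefore
$$\int_{\Sph^{d-1}}\varphi(v'\cdot\omega)\,d\sigma\leq2|\Sph^{d-2}|\,\frac{\norm{\varphi}_{L^1}}{|v-v_*|}.$$
By \eqref{sym}, $\int\varphi(v\cdot\omega)P(f,g)\,dv=\int|v-v_*|^\gamma fg_*\,\varphi(v'\cdot\omega)\,d\mu$, and \eqref{P3} follows by duality.
\end{proof}

Combining \eqref{P3} and \eqref{P1} with \eqref{riesz} and \eqref{QP}, we find for $f\geq0$
\begin{equation}\label{Qplus}
\begin{split}
\norm{Q_n^+(f)}_{\cH}&\leq C_0\big(1+\norm{f}_{L^1}+\norm{f}_{L^\infty}\big)^3,\\
\norm{Q_n^+(f)}_{L^\infty}&\leq C_0\big(1+\norm{f}_{L^1}+\norm{f}_{L^\infty}\big)^2\norm{f}_{\cH},
\end{split}
\end{equation}
where $C_0$ depends only on $d,\gamma,C_\Phi$ and $\norm{b}_{L^\infty}$.

\subsection{A priori properties of solutions}\label{subsec:tail}

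Let $R_0=1+2\sqrt{M_2/M_0}$, and let $f$ be an $n$-solution on $[0,T]$ with $R_0\leq n\leq\infty$ and $f\leq K$. From now on $c$ and $C$ are positive constants that may depend on $d,B,M_0,M_2,K,T$ and on the exponents under discussion. They never depend on $n$, $R$ or $t$.

Dropping the loss term and using \eqref{Qplus} gives
\begin{equation}\label{Hbound}
\norm{f(t)}_{\cH}\leq\norm{f_0}_{\cH}+C_0(1+M_0+K)^3\,t.
\end{equation}
Chebyshev's inequality, applied to $f_0$ and to $f(t)$, gives
\begin{equation}\label{bulk}
\int_{|v|\leq R_0}f(t,v)\,dv\geq M_0-\frac{2M_2}{R_0^2}\geq\frac{M_0}{2}.
\end{equation}
We describe large velocities by
$$E_R(t)=\int_{\R^d}(|v|^2-R^2)_+f\,dv\leq M_2,\qquad A_R(t)=\int_{|v|>R}|v|^\gamma f\,dv\leq M_2R^{\gamma-2}.$$

\begin{lemma}\label{lem:tail}
For $R\geq R_0$ the function $E_R$ is absolutely continuous and
\begin{equation}\label{tail}
\frac{d}{dt}E_R+cR^2A_{5R}\leq CA_{R/2}.
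\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $\Psi(v)=\min(|v|^2,R^2)$ and
$$\delta(v,v_*)=\Psi(v)+\Psi(v_*)-\min(|v|^2+|v_*|^2,R^2).$$
The last term is unchanged by a collision, so $\Delta\Psi=\delta(v',v'_*)-\delta(v,v_*)$. The energy $E_R+\int\Psi f\,dv$ is constant and $\Psi$ is bounded. Hence \eqref{weak} gives
$$2\frac{d}{dt}E_R=\int q_n(f)\,\delta(v,v_*)\,d\mu-\int q_n(f)\,\delta(v',v'_*)\,d\mu.$$
We have $0\leq\delta(v,v_*)\leq\min(|v|^2,|v_*|^2)$. Also $\delta(v,v_*)=0$ if $|v|^2+|v_*|^2\leq R^2$, and $\delta(v,v_*)=R^2$ if $|v|,|v_*|\geq R$.

In the first integral we may restrict to $|v_*|\leq|v|$, at the cost of a factor $2$. Only $|v|>R/2$ then contributes, and $|v-v_*|^\gamma\delta(v,v_*)\leq2|v|^\gamma|v_*|^2$. So this integral is at most $CA_{R/2}$.

In the second integral we keep only the collisions with
$$5R<|v|\leq n,\qquad|v_*|\leq R,\qquad|\cos\theta|\leq1/2.$$
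For these, $|v'-v_*|=|v-v_*|\cos\frac\theta2$ and $|v'_*-v_*|=|v-v_*|\sin\frac\theta2$ are both at least $2R$. Thus $|v'|,|v'_*|\geq R$ and $\delta(v',v'_*)=R^2$. Since $|v'|^2+|v'_*|^2\leq|v|^2+R^2$, it also follows that $|v'|,|v'_*|\leq|v|\leq n$. So the truncation discards none of these collisions, and $q_n(f)\geq c|v|^\gamma ff_*$ on them. By \eqref{bulk}, the second integral is at least $cR^2A_{5R}$.
\end{proof}

\subsection{Propagation of the decay at infinity}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Here $n=\infty$, and constants may also depend on $\norm{f_0}_{L^\infty_s}$. We estimate in turn
$$X(R)=\sup_{t\leq T}A_R(t),\qquad Y(R)=\sup_{t\leq T}\norm{\chi_Rf(t)}_{\cH},\qquad Z(R)=\sup_{t\leq T}\norm{\chi_Rf(t)}_{L^\infty},$$
for large $R$. We use twice that, for a bounded function $\phi\geq0$ and $p\in\R$,
\begin{equation}\label{iterate}
\phi(2R)\leq CR^{-p}+CR^{-1}\phi(R/2)\ \text{ for large }R\quad\Longrightarrow\quad\phi(R)=O(R^{-p}).
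\end{equation}
Indeed, the hypothesis improves any bound $O(R^{-k})$ to $O(R^{-\min(p,k+1)})$.

\medskip
\noindent\textbf{Step 1: integrals over $\R^d$.} We have $E_R(0)\leq CR^{d+2-s}$. This follows from $f_0\in L^\infty_s$ if $s>d+2$, and from $E_R\leq M_2$ otherwise. Since $A_{2R}\leq CR^{\gamma-2}E_R$, integrating \eqref{tail} gives
$$X(2R)\leq CR^{\gamma+d-s}+CR^{\gamma-2}X(R/2).$$
By \eqref{iterate}, $X(R)\leq CR^{\gamma+d-s}$.

\medskip
\noindent\textbf{Step 2: integrals over hyperplanes.} Let $|v|>2R\geq2R_0$. By \eqref{bulk}, $Q^-(f)(v)\geq c|v|^\gamma$, and so
\begin{equation}\label{duhamel}
f(t,v)\leq f_0(v)+C\int_0^te^{-c|v|^\gamma(t-\tau)}P(f,f)(\tau,v)\,d\tau.
\end{equation}
As $|v'|^2+|v'_*|^2\geq|v|^2$, at least one of $|v'|,|v'_*|$ exceeds $R$. Hence, at such $v$,
\begin{equation}\label{split}
P(f,f)=2P(f-\chi_Rf,\chi_Rf)+P(\chi_Rf,\chi_Rf)\leq2P(\chi_Rf,f).
\end{equation}
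For all $v\neq v_*$ we have
$$\Big(\frac{|v|}{|v-v_*|}\Big)^{1-\gamma}\leq1+\frac{|v_*|}{|v-v_*|}\leq1+|v_*|^2+|v-v_*|^{-2},$$
so \eqref{riesz} yields $\int f_*|v-v_*|^{\gamma-1}dv_*\leq C|v|^{\gamma-1}$. By \eqref{P3}, $\norm{P(\chi_Rf,f)}_{\cH}\leq CR^{-1}X(R)$. We now replace $|v|^\gamma$ by $R^\gamma$ in \eqref{duhamel}, integrate over hyperplanes and use \eqref{embed}:
$$Y(2R)\leq CR^{d-1-s}+CR^{-\gamma-1}X(R)\leq CR^{d-1-s}.$$

\medskip
\noindent\textbf{Step 3: pointwise values.} Let again $|v|>2R$. By \eqref{P1} and \eqref{P2},
\begin{align*}
P(f-\chi_Rf,\chi_Rf)(v)&\leq CR^{\gamma+1-d}\,Y(R)\leq C|v|^\gamma R^{-s},\\
P(\chi_Rf,\chi_Rf)(v)&\leq CZ(R)\int_{|u|>R}(|v|^\gamma+|u|^\gamma)f(u)\,du\leq C|v|^\gamma R^{-2}Z(R).
\end{align*}
We insert these bounds in \eqref{split} and \eqref{duhamel}. The time integral absorbs the factor $|v|^\gamma$, and we get
$$Z(2R)\leq CR^{-s}+CR^{-2}Z(R).$$
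The function $Z$ is bounded and non-increasing, so \eqref{iterate} gives $Z(R)=O(R^{-s})$. Together with $f\leq K$, this proves the theorem.
\end{proof}

\section{Creation of moments of all orders}\label{sec:moments}

We now use the dissipative term in \eqref{tail}. The setting is that of Section \ref{subsec:tail}, so the bound below is uniform in $n\in[R_0,\infty]$.

\begin{prop}\label{prop:moments}
If $\gamma>0$ and $\alpha>2$, then $M_\alpha(t)\leq Ct^{-(\alpha-2)/\gamma}$ on $(0,T]$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
We show by induction on the integer $j\geq0$ that, for all $R>0$,
\begin{equation}\label{induction}
\sup_{t\leq T}\,t^jE_R(t)+R^2\int_0^Tt^jA_R(t)\,dt\leq C_jR^{-j\gamma}.
\end{equation}
For $R\leq5R_0$ the left side is bounded by the mass and energy. It is therefore enough to treat $R\geq R_0$ with $A_{5R}$ in place of $A_R$. The case $j=0$ follows by integrating \eqref{tail}.

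Assume \eqref{induction} for some $j$. Since
$$E_R=\int_R^\infty2\rho\int_{|v|>\rho}f\,dv\,d\rho\leq2\int_R^\infty\rho^{1-\gamma}A_\rho\,d\rho,$$
we have $\int_0^Tt^jE_R\,dt\leq CR^{-(j+1)\gamma}$. Multiplying \eqref{tail} by $t^{j+1}$ and integrating gives
\begin{align*}
t^{j+1}E_R(t)+cR^2\int_0^t\tau^{j+1}A_{5R}\,d\tau&\leq C\int_0^T\tau^j\big(E_R+A_{R/2}\big)\,d\tau\\
&\leq CR^{-(j+1)\gamma}+CR^{-2-j\gamma}.
\end{align*}
As $\gamma\leq2$ and $R\geq1$, this is \eqref{induction} for $j+1$.

Finally, choose $j$ with $j\gamma>\alpha-2$. By Fubini's theorem,
\[
M_\alpha(t)=\frac{\alpha(\alpha-2)}{2}\int_0^\infty R^{\alpha-3}E_R(t)\,dR\leq C\int_0^\infty R^{\alpha-3}\min\big(1,(tR^\gamma)^{-j}\big)\,dR,
\]
and the last integral is a constant times $t^{-(\alpha-2)/\gamma}$.
\end{proof}

\section{Uniqueness of solutions}\label{sec:unique}

We show that every solution is, for a short time, the limit of the solutions on balls. In this section and the next, the datum $f_0\geq0$ is only required to lie in $L^1_2$ and to satisfy
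$$L=L(f_0):=1+\norm{f_0}_{L^1}+\norm{f_0}_{L^\infty}+\norm{f_0}_{\cH}<\infty.$$
By \eqref{embed}, this holds for the data of Theorems \ref{thm:unique} and \ref{thm:exist}. Constants may now also depend on $L$.

\subsection{The equation on a ball}

\begin{lemma}\label{lem:ball}
Let $T_*=1/(16C_0L^2)$. For each finite $n$ there is an $n$-solution $f^n$ on $[0,T_*]$ with $\norm{f^n(t)}_{L^\infty}+\norm{f^n(t)}_{\cH}\leq2L$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
The kernel $B_n$ is bounded and compactly supported. So the right side of
$$\partial_tf=Q_n^+(|f|)-fQ_n^-(|f|)$$
is Lipschitz on bounded subsets of $L^\infty(\{|v|\leq n\})$. By the Picard-Lindel\"of theorem, a solution starting from $f_0\one_{\{|v|\leq n\}}$ exists for as long as it stays bounded. The integrating factor $\exp\int_0^tQ_n^-(|f|)\,d\tau$ shows that $f\geq0$, so that $\partial_tf=Q_n(f)$. Mass and energy are conserved by \eqref{weak}, since $|v|^2$ is bounded on the ball.

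The function $y(t)=L(f(t))$ is continuous, because on the ball the $L^\infty$ norm dominates the other two. By \eqref{Qplus} it satisfies $y(t)\leq L+2C_0\int_0^ty^3\,d\tau$. Hence $y\leq2L$ up to time $T_*$.
\end{proof}

\subsection{Evolution of the distance to $f^m$}

\begin{prop}\label{prop:compare}
Let $T\leq T_*$ and $10R_0\leq m<n\leq\infty$. Let $f\leq K$ be an $n$-solution on $[0,T]$. Then, with $C$ independent of $m$ and $n$,
$$\sup_{t\leq T}\norm{f(t)-f^m(t)}_{L^1_2}\leq C\eps_m,\qquad\eps_m=m^{\gamma-2}+\int_{|v|>m/10}|v|^2f_0\,dv.$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Write $g=f^m$ and $h=g-f$. In this proof $M_{2+\gamma}$ and $A_R$ refer to $g$. With $\lambda=2C_\Phi l_b(1+2K)$, define
$$a(t)=1+\lambda\int_t^TM_{2+\gamma}(\tau)\,d\tau,\qquad w=a(t)+|v|^2,\qquad D(t)=\int_{\R^d}|h|\,w\,dv.$$
Note that $w'+w'_*=w+w_*$. Since $g$ vanishes for $|v|>m$, we have $M_{2+\gamma}\leq m^\gamma M_2$. We also have $tM_{2+\gamma}(t)\leq C$, by Proposition \ref{prop:moments} if $\gamma>0$ and trivially if $\gamma=0$. Therefore
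\begin{equation}\label{weight}
1\leq a\leq Cm^2,\qquad\int_0^Ta\,dt=T+\lambda\int_0^TtM_{2+\gamma}(t)\,dt\leq C.
\end{equation}

Let $\Psi=w\one_{\{h>0\}}$. This function is bounded, because $h>0$ forces $|v|\leq m$. We have $D=2\int h_+w\,dv-\int hw\,dv$, and both $\int h\,dv$ and $\int h|v|^2dv$ are constant. So $D$ is absolutely continuous and, by \eqref{weak},
$$\frac{dD}{dt}+\lambda M_{2+\gamma}\norm{h}_{L^1}=2\int_{\R^d}\Psi\,\partial_th\,dv=\int\big(q_m(g)-q_n(f)\big)\Delta\Psi\,d\mu=I_1+I_2+I_3,$$
where
\begin{align*}
I_1&=\int B_n(gg_*-ff_*)(1+f'+f'_*)\,\Delta\Psi\,d\mu,\\
I_2&=\int B_n\,gg_*(h'+h'_*)\,\Delta\Psi\,d\mu,\\
I_3&=\int(B_m-B_n)\,gg_*(1+g'+g'_*)\,\Delta\Psi\,d\mu.
\end{align*}
In each term we use $0\leq\Psi'+\Psi'_*\leq w+w_*$, which implies $|\Delta\Psi|\leq w+w_*$.

\medskip
\noindent\textbf{The term $I_1$.} We claim that
\begin{equation}\label{sign}
(gg_*-ff_*)\,\Delta\Psi\leq|h|\,g_*w_*+|h_*|\,gw.
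\end{equation}
If $h,h_*>0$, then $gg_*\geq ff_*$ and $\Delta\Psi\leq0$. If $h,h_*\leq0$, both inequalities are reversed. In these two cases the left side is non-positive. If $h>0\geq h_*$, then
$$-g|h_*|\leq gg_*-ff_*\leq hg_*\qquad\text{and}\qquad-w\leq\Delta\Psi\leq w_*,$$
which gives \eqref{sign}. The last case is symmetric. It follows that
$$I_1\leq\lambda\int_{\R^d\times\R^d}(|v|^\gamma+|v_*|^\gamma)(a+|v_*|^2)\,|h|\,g_*\,dv\,dv_*\leq CaD+\lambda M_{2+\gamma}\norm{h}_{L^1}.$$
The weight was chosen to cancel this last term.

\medskip
\noindent\textbf{The term $I_2$.} We have $\norm{wg}_{L^1}\leq Ca\leq Cw(v)$, and $w(u)\leq3w(v)$ when $|u-v|\leq1$. So \eqref{P1}, \eqref{riesz} and Lemma \ref{lem:ball} give $P(wg,g)\leq Cw$. By \eqref{sym},
$$I_2\leq C\int|v-v_*|^\gamma g'g'_*(w'+w'_*)\,|h|\,d\mu=2C\int_{\R^d}P(wg,g)\,|h|\,dv\leq CD.$$

\medskip
\noindent\textbf{The term $I_3$.} The integrand vanishes unless $|v|,|v_*|\leq m$ and one of $|v'|,|v'_*|$ exceeds $m$. In that case $\max(|v|,|v_*|)>m/2$, and $w+w_*\leq Cm^2$ by \eqref{weight}. Hence $I_3\leq Cm^2A_{m/2}$.

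\medskip
Adding the three bounds, we obtain
$$\frac{dD}{dt}\leq CaD+Cm^2A_{m/2}.$$
Lemma \ref{lem:tail}, applied to $g$ with $R=m/10$, gives $m^2\int_0^TA_{m/2}\,dt\leq C\eps_m$. By \eqref{weight}, $D(0)\leq\int_{|v|>m}(Cm^2+|v|^2)f_0\,dv\leq C\eps_m$. Gr\"onwall's lemma and \eqref{weight} now yield $\norm{h(t)}_{L^1_2}\leq D(t)\leq C\eps_m$.
\end{proof}

\subsection{Uniqueness for the full equation}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Properties (i) and (ii) follow from Theorem \ref{thm:decay} and Proposition \ref{prop:moments}; moments of order at most $2$ are bounded by $M_0+M_2$.

Let $f$ and $\tilde f$ be two solutions on $[0,T_0)$ with datum $f_0$. Let $t_1$ be the supremum of the times up to which they agree, and suppose $t_1<T_0$. By continuity in $L^1$ we have $f(t_1)=\tilde f(t_1)$, and $L(f(t_1))<\infty$ by \eqref{Hbound}. Take $f(t_1)$ as a new datum and apply Proposition \ref{prop:compare} with $n=\infty$. Since $\eps_m\to0$, both solutions are the limit of the same sequence on an interval to the right of $t_1$. This contradicts the definition of $t_1$.
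\end{proof}

\section{Local existence of solutions}\label{sec:exist}

It remains to apply Proposition \ref{prop:compare} with $n$ finite.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Taking $f=f^n$ and $K=2L$ in that proposition shows that $(f^n)_{n\in\mathbb N}$ is a Cauchy sequence in $C([0,T_*],L^1_2)$. Its limit $f$ satisfies $0\leq f\leq2L$ and has the mass and energy of $f_0$. We pass to a subsequence that converges almost everywhere in $(t,v)$, and write
\begin{align*}
|q_n(f^n)-q(f)|\leq{}&CB\,|f^nf^n_*-ff_*|\\
&+ff_*\big|B_n\big(1+f^n(v')+f^n(v'_*)\big)-B(1+f'+f'_*)\big|.
\end{align*}
The integral of the first term against $d\mu$ is at most $C\norm{f^n-f}_{L^1_2}$. The second term is dominated by $CBff_*$. It tends to zero almost everywhere, because the maps \eqref{sym} preserve null sets. Hence
$$\int_0^{T_*}\norm{Q_n(f^n)-Q(f)}_{L^1}dt\leq2\int_0^{T_*}\!\!\int|q_n(f^n)-q(f)|\,d\mu\,dt\longrightarrow0,$$
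and $f$ is a solution on $[0,T_*]$.

By uniqueness, $f$ extends to a solution on a maximal interval $[0,T_0)$ with $T_0\geq T_*$. The stated lower bound on $T_0$ follows from \eqref{embed}. Suppose that $T_0<\infty$ and that $f$ is bounded on $[0,T_0)\times\R^d$. By \eqref{Hbound}, $L(f(t))$ is then bounded on $[0,T_0)$. The construction above, started from $f(t)$, therefore runs for a time that is bounded below independently of $t$. For $t$ close to $T_0$ it extends $f$ beyond $T_0$, a contradiction.
\end{proof}

\end{document}
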